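\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Quorum Sensing Particles across the Phase Separation Threshold:\\
The Local Limit of a Nonlocal Kinetic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a kinetic model for self-propelled particles that slow down where they are crowded, and we let their sensing radius vanish. The space dimension is arbitrary, the data have finite entropy and the velocity law has full support, as in the Gaussian case. The limit is shown to solve a kinetic equation with a single effective speed, constrained by the balance of $\rho\,v(\rho)$ between coexisting phases. This covers the regime of motility-induced phase separation. When $\rho\,v(\rho)$ is monotone, we obtain global weak solutions to the local model. The main tool is a velocity averaging theorem that requires no uniform regularity of the speed.

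\medskip
\noindent\textbf{MSC~2020:} 35Q92, 35Q49, 35B27, 82C40.
\end{abstract}

\section{Introduction}

Bacteria and synthetic colloids may adapt their speed to the number of their neighbors, a mechanism known as \emph{quorum sensing}. Self-propelled particles gather where they are slow~\cite{Schnitzer}. If they also slow down where they gather, a uniform suspension may split into a dense and a dilute phase, although the particles do not attract each other. This is the \emph{motility-induced phase separation} of Tailleur and Cates, see~\cite{TC} and the review~\cite{CT}.

We describe the particles through their density $f=f(t,x,w)$ at time $t$, position $x$ in the unit torus $\T^d$ and propulsion $w\in\R^d$. A particle moves with velocity $a(t,x)\,w$ and, at rate $1$, draws a new propulsion from a probability density $G$. This is a velocity jump process in the sense of~\cite{ODA}. The reference case is a Gaussian $G$; see~\cite{GM} for quorum sensing with Gaussian propulsion, driven there by an Ornstein--Uhlenbeck process. In the \emph{local} approximation~\cite[\S~4]{CT}, the speed $a$ is a function $v$ of the density at the same point:
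\begin{equation}\label{eq:local}
\partial_t f+\dv_x\big(v(\rho)\,w\,f\big)=\rho\,G-f,
\qquad \rho=\int_{\R^d}f\,dw .
\end{equation}
Particles with a sensing radius $\eps>0$ are described by the \emph{nonlocal} model
\begin{equation}\label{eq:nonlocal}
\partial_t f+\dv_x(a\,w\,f)=\rho\,G-f,
\qquad
a=\exp\big(\check\eta_\eps*\log v(\eta_\eps*\rho)\big),
\end{equation}
where $\eta_\eps(x)=\eps^{-d}\eta(x/\eps)$ is an averaging kernel and $\check\eta_\eps(x)=\eta_\eps(-x)$. With this sensing rule $\log a$ is a variational derivative, which is the condition~\cite[(23)]{CT} for a free energy to exist. The behavior of both models is governed by
\[
p(\rho):=\rho\,v(\rho).
\]
Uniform states are linearly unstable where $p'<0$, and two phases at rest can coexist only if they have the same $p$, see~\cite[\S\S~1--2]{CT}.

From the analytical point of view, \eqref{eq:nonlocal} is easily solved along characteristics, while~\eqref{eq:local} is a quasilinear system in several space dimensions. To our knowledge, neither the global existence of solutions to~\eqref{eq:local} for large data nor the limit $\eps\to0$ has been established. The closest results either add a spatial diffusion~\cite{AGS,BBES,BS}, or keep the speed constant and place the nonlinearity in the jump rate~\cite{EMY}, or concern the linear stability of nonlocal models~\cite{LP}. For the analogous limit in scalar conservation laws, see~\cite{CCMS,CCS}.

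The obstacle is the product $a\,f$. Kinetic equations usually owe their compactness to velocity averaging~\cite{GLPS}. This theory has been extended to variable and rough coefficients, see~\cite{AGV,EKM,LM}, provided the coefficient is fixed or converges strongly. Here the coefficient oscillates together with the solution. Moreover, when $p$ is not monotone, sequences of solutions to~\eqref{eq:local} are in general \emph{not} compact, see Example~\ref{ex}.

We identify the limit $\eps\to0$ with no monotonicity assumption on $p$. In the limit all particles share one effective speed $\beta(t,x)$, and at almost every point there are two densities $\rho_1$, $\rho_2$ with
\begin{equation}\label{eq:coex}
\rho_1\le\rho\le\rho_2
\qquad\text{and}\qquad
p(\rho_1)=p(\rho_2)=\beta\,\rho .
\end{equation}
Thus, the mixture moves as two coexisting phases would. If $p$ is monotone, then~\eqref{eq:coex} reduces to $\beta=v(\rho)$ and the limit solves~\eqref{eq:local}. The constraint~\eqref{eq:coex} is a hyperbolic counterpart of the hysteresis found by Plotnikov~\cite{Plotnikov} in forward--backward diffusion.

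The proof rests on Theorem~\ref{thm:avg}: whatever the oscillations of the speed $a$, bounds on the entropy and on its dissipation force $\rho$ to oscillate only in space and $a\rho$ only in time. As a first step, the monotonicity of the trajectories with respect to $|w|$ yields an $L^2$ bound on most of the mass, in the spirit of the interaction estimates of~\cite{Bony}. We then restrict the equation to straight lines, as is done for constant speed in~\cite{JV}. On a line, the div--curl lemma~\cite{Murat,Tartar} shows that the mean velocity, as a function of the propulsion, has a positive Loewner kernel~\cite{Donoghue,Loewner} on the whole of $\R$, and hence is linear. Functions of this class have long been used in the homogenization of transport equations~\cite{AHZ}. Finally, \eqref{eq:coex} follows from M\"uller's theorem on separately convex functions~\cite{Muller}, applied to test functions of the type introduced in~\cite{Sverak}.

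We do not prove uniqueness of the limit. Our argument also needs arbitrarily large propulsions, so that particles with $|w|=1$ are not covered.

The statements are collected in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:main}

Fix $d\ge1$ and $T>0$, and set $\Omega=(0,T)\times\T^d$. When Sobolev spaces, Fourier series or convolutions in time are involved, $\Omega$ is identified with the torus $(\R/T\mathbb Z)\times\T^d$. The symbol $\iint$ with no domain stands for the integral over $\T^d\times\R^d$.

\begin{definition}\label{def:sol}
Let $a\in L^\infty(\Omega)$. A \emph{solution with speed $a$} and initial datum $f_o$ is a weakly continuous map $f\colon[0,T]\to L^1(\T^d\times\R^d)$ such that $f\ge0$, $f(0)=f_o$ and, in the sense of distributions,
\begin{equation}\label{eq:linear}
\partial_t f+\dv_x(a\,w\,f)=\rho\,G-f,\qquad \rho=\int_{\R^d}f\,dw .
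\end{equation}
It \emph{solves}~\eqref{eq:local} if $a=v(\rho)$, and it \emph{solves}~\eqref{eq:nonlocal} if $a$ is as in~\eqref{eq:nonlocal}.
\end{definition}

The speed law, the propulsion law and the kernel are subject to the following conditions.
\begin{itemize}[leftmargin=3em]
\item[\textbf{(v)}] $v\colon[0,+\infty)\to[v_*,v^*]$ is continuous and nonincreasing, with $v_*>0$.
\item[\textbf{(G)}] $G>0$ a.e.\ in $\R^d$, $\int G\,dw=1$ and $\int|w|\,G\,dw<+\infty$.
\item[$\boldsymbol{(\eta)}$] $\eta\in C_c^\infty(\R^d)$, $\eta\ge0$ and $\int\eta\,dx=1$.
\end{itemize}
Set $\Phi(\rho)=\int_0^\rho\log v$. The entropy, its dissipation and the free energy are
\[
\mathcal H(f)=\iint f\log\frac fG,\qquad
\mathcal D(f)=\iint D(f,\rho G),\qquad
\mathcal F_\eps(f)=\mathcal H(f)+\int_{\T^d}\Phi(\eta_\eps*\rho).
\]
Here $D(\alpha,\gamma)=(\alpha-\gamma)\log(\alpha/\gamma)$, with $D(0,0)=0$ and $D=+\infty$ if exactly one argument vanishes. The function $D$ is convex and lower semicontinuous.

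We start with the nonlocal problem.

\begin{proposition}\label{prop:nonlocal}
Assume \textup{\textbf{(v)}}, \textup{\textbf{(G)}} and $\boldsymbol{(\eta)}$. Let $\eps>0$ and let $f_o\ge0$ be integrable, with $\mathcal H(f_o)+\iint|w|f_o<+\infty$. Then~\eqref{eq:nonlocal} has a solution with datum $f_o$. Every solution conserves the mass and satisfies, for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\mathcal F_\eps(f(t))+\int_0^t\mathcal D(f)\le\mathcal F_\eps(f_o),
\qquad
\iint|w|f(t)\le\iint|w|f_o+\|f_o\|_{L^1}\int|w|\,G .
\end{equation}
\end{proposition}

To describe the limit, introduce the monotone envelopes of $p$,
\[
p_-(\rho)=\min_{[\rho,+\infty)}p,\qquad p_+(\rho)=\max_{[0,\rho]}p .
\]
Both are continuous. Call $W$ the convex envelope of $\rho\mapsto\rho\log\rho+\Phi(\rho)$.

\begin{theorem}\label{thm:main}
Assume \textup{\textbf{(v)}}, \textup{\textbf{(G)}} and $\boldsymbol{(\eta)}$. Let $\eps_n\to0$ and let $f_n$ solve~\eqref{eq:nonlocal} with $\eps=\eps_n$, speed $a_n$ and datum $f_{o,n}$. Assume that
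\[
\sup_n\Big(\mathcal H(f_{o,n})+\iint|w|f_{o,n}\Big)<+\infty
\qquad\text{and}\qquad f_{o,n}\wto f_o\ \text{ in }L^1 .
\]
Then there exist $f$ and $\beta\in L^\infty(\Omega;[v_*,v^*])$ such that, along a subsequence, $f_n(t)\wto f(t)$ in $L^1$ for all $t$ and $a_nf_n\wto\beta f$ in $L^1(\Omega\times\R^d)$. Moreover:
\begin{enumerate}[label=\textup{\textbf{(S\arabic*)}},leftmargin=3em]
\item\label{S1} $f$ is a solution with speed $\beta$ and datum $f_o$.
\item\label{S2} $p_-(\rho)\le\beta\rho\le p_+(\rho)$ a.e.\ in $\Omega$.
\item\label{S3} For all $t\in[0,T]$,
\[
\iint f(t)\log\frac{f(t)}{\rho(t)G}+\int_{\T^d}W(\rho(t))+\int_0^t\mathcal D(f)
\le\limsup_{n\to+\infty}\mathcal F_{\eps_n}(f_{o,n}).
\]
\item\label{S4} If $p$ is nondecreasing, then $f$ solves~\eqref{eq:local}. If $p$ is strictly increasing, then also $\rho_n\to\rho$ strongly in $L^1(\Omega)$.
\end{enumerate}
\end{theorem}

\noindent The proof is in~\S~\ref{sub:main}.

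Since $p(0)=0$ and $p(+\infty)=+\infty$, property~\ref{S2} is equivalent to~\eqref{eq:coex}. Even when $p$ is not monotone, $\beta=v(\rho)$ wherever $\rho>0$ and $p_-(\rho)=p_+(\rho)$. By~\eqref{eq:energy}, solutions to~\eqref{eq:nonlocal} can be continued for all times, so that a diagonal argument in $T$ gives the following consequence.

\begin{corollary}
Assume \textup{\textbf{(v)}} and \textup{\textbf{(G)}}, and let $p$ be nondecreasing. For every integrable $f_o\ge0$ with $\mathcal H(f_o)+\iint|w|f_o<+\infty$, problem~\eqref{eq:local} has a solution defined for all $t\ge0$.
\end{corollary}

The next example explains the form of~\ref{S2}.

\begin{example}\label{ex}
The speed law $v(\rho)=v_*+(v^*-v_*)e^{-\rho}$ makes $p$ monotone if and only if $v^*\le(1+e^2)\,v_*$. Whenever $p$ is not monotone, there are $\rho_1<\rho_2$ with $p(\rho_1)=p(\rho_2)=:P$ and $p$ not constant on $[\rho_1,\rho_2]$. For every measurable $E\subset\T^d$, the function
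\[
\big(\rho_1\mathbf 1_E(x)+\rho_2\mathbf 1_{\T^d\setminus E}(x)\big)\,G(w)
\]
is a stationary solution to~\eqref{eq:local}. Given any measurable $\rho\colon\T^d\to[\rho_1,\rho_2]$, for suitable sets $E_n$ these solutions converge weakly to $\rho G$, with effective speed $\beta=P/\rho$. The limit solves~\eqref{eq:local} only if $p(\rho)$ is constant in $x$.

Hence, the solutions to~\eqref{eq:local} are not closed under weak convergence, and their limits attain every pair $(\rho,\beta\rho)$ allowed by~\ref{S2}. We do not claim that all these pairs are attained by limits of~\eqref{eq:nonlocal}.
\end{example}

We now state the averaging theorem. It concerns the linear equation~\eqref{eq:linear} and assumes no relation between the speed and the solution.

\begin{theorem}\label{thm:avg}
Assume \textup{\textbf{(G)}} and let $0<v_*\le v^*$. Let $f_n$ be solutions with speeds $a_n\in C^0([0,T];C^1(\T^d))$ such that $v_*\le a_n\le v^*$ and
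\begin{equation}\label{eq:bounds}
\sup_n\Big(\sup_{t\in[0,T]}\mathcal H(f_n(t))+\int_0^T\mathcal D(f_n)\Big)<+\infty .
\end{equation}
Then, along a subsequence, $f_n\wto f$ in $L^1(\Omega\times\R^d)$ and the following properties hold.
\begin{enumerate}[label=\textup{\textbf{(A\arabic*)}},leftmargin=3em]
\item\label{A1} For every $\delta>0$ there is a sequence $h_n$, bounded in $L^2(\Omega\times\R^d)$ and vanishing for $w$ outside a fixed ball, such that $0\le h_n\le f_n$, $\limsup_n\|f_n-h_n\|_{L^1}\le\delta$ and, for all $\psi\in L^\infty(\R^d)$, the sequences
\[
\partial_t\int\psi\,h_n\,dw
\qquad\text{and}\qquad
\nabla_x\Big(a_n\int\psi\,h_n\,dw\Big)
\]
are relatively compact in $H^{-1}(\Omega)$.
\item\label{A2} $a_nf_n\wto\beta f$ in $L^1(\Omega\times\R^d)$, where $\beta\in L^\infty(\Omega;[v_*,v^*])$ does not depend on $w$.
\end{enumerate}
\end{theorem}

\noindent The proof is in~\S~\ref{sub:avg}. We stress that no bound on $\nabla_xa_n$ uniform in $n$ is required.

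\section{Analytical Proofs}\label{sec:proofs}

We call a bounded sequence $u_n$ in $L^2(\Omega)$ \emph{static} if $\partial_tu_n$ is relatively compact in $H^{-1}(\Omega)$, and \emph{homogeneous} if $\nabla_xu_n$ is. Frequencies on $\Omega$ are denoted by $(\tau,\xi)$.

Let $\mathcal L$ be the set of pairs $\ell=(e,y)$, with $e\in S^{d-1}$ and $y\in e^\perp$, such that the line $y+\R e$ meets $(0,1)^d$. It has finite measure for $d\ell=de\,dy$, where $de$ is the uniform probability on $S^{d-1}$. Introduce the open rectangle $U_\ell=(0,T)\times\{s\colon y+se\in(0,1)^d\}$ and the restrictions
\[
u^\ell(t,s)=u(t,y+se),\qquad f^\ell(t,s,r)=f(t,y+se,re),\quad r\in\R .
\]
With $c_d=|S^{d-1}|/2$, we have
\begin{equation}\label{eq:lines}
\int_\Omega u=\int_{\mathcal L}\int_{U_\ell}u^\ell\,d\ell,
\qquad
\int_\Omega\int_{\R^d}f=c_d\int_{\mathcal L}\int_{U_\ell}\int_\R f^\ell\,|r|^{d-1}dr\,d\ell .
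\end{equation}

We begin with two lemmas that do not involve the equation. The first is a weak form of a classical fact on monotone matrix functions, see~\cite{Donoghue}.

\begin{lemma}\label{lem:loewner}
Let $b\colon\R\to\R$ be nondecreasing and set $L_b(r,r')=\frac{b(r')-b(r)}{r'-r}$. Then $L_b\in L^1_{loc}(\R^2)$. If $\int_{\R^2}L_b(r,r')g(r)g(r')\,dr\,dr'\ge0$ for all real, bounded and compactly supported $g$, then $b$ is affine.
\end{lemma}

\begin{proof}
For bounded $I$ and bounded $\sigma>0$ we have $\int_I(b(r+\sigma)-b(r))\,dr\le C\sigma$, whence the local integrability. The assumption is preserved by translations of $b$ and by averages, so that it is enough to consider a smooth $b$. Then $L_b$ is a continuous positive semidefinite kernel, and
\[
L_b(r,r_o)^2\le b'(r)\,b'(r_o)\qquad\text{for all }r,r_o .
\]
If $b'$ vanishes at a point, $b$ is constant. Otherwise, for $r>r_o$,
\[
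\frac{d}{dr}\,\frac1{b(r)-b(r_o)}\le-\frac1{b'(r_o)\,(r-r_o)^2}.
\]
Integrating from $r$ to $+\infty$ we get $b(r)-b(r_o)\le b'(r_o)(r-r_o)$, so that $b''(r_o)\le0$. The same argument applied to $-b(-r)$ gives $b''\ge0$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $u_n\wto u$ be static and $m_n\wto m$ be homogeneous. Then:
\begin{enumerate}[label=\textup{\textbf{\arabic*.}},ref=\arabic*]
\item\label{it:prod} $u_nm_n\to um$ in the sense of distributions on the torus $\Omega$.
\item\label{it:sep} If $g\colon\R^2\to[0,+\infty)$ is convex in each variable separately and has at most quadratic growth, then $\int_\Omega g(u,m)\le\liminf_n\int_\Omega g(u_n,m_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the div--curl lemma~\cite{Murat,Tartar} for the fields $(u_n,0,\dots,0)$ and $(m_n,0,\dots,0)$.

For the second we use M\"uller's theorem~\cite[Theorem~1]{Muller}. It asserts that $\int_Ug(u,m)\le\liminf_n\int_Ug(u_n,m_n)$ for $g$ as above, whenever $U\subset\R^2$ is open, $(u_n,m_n)\wto(u,m)$ in $L^2_{loc}(U)$, and $\partial_t(u_n-u)\to0$, $\partial_s(m_n-m)\to0$ in $H^{-1}_{loc}(U)$. We check that it applies on almost every line.

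Set $\tilde u_n=u_n-u$. Given $e$, write $\partial_e=e\cdot\nabla_x$ and let $Z$ solve $(1-\partial_t^2-\partial_e^2)Z=\tilde u_n$ on $\Omega$. Then
\[
\tilde u_n=Z-\partial_t(\partial_tZ)-\partial_e(\partial_eZ),\qquad
\partial_t\tilde u_n=\partial_tZ-\partial_t(\partial_t^2Z)-\partial_e(\partial_e\partial_tZ).
\]
Restrict these identities to the lines with direction $e$ and use Parseval's identity:
\[
\int_{\mathcal L}\Big(\|\tilde u_n^\ell\|^2_{H^{-1}(U_\ell)}+\|\partial_t\tilde u_n^\ell\|^2_{H^{-1}(U_\ell)}\Big)d\ell
\le C\sum_{\tau,\xi}|\widehat{\tilde u_n}(\tau,\xi)|^2\int_{S^{d-1}}\frac{1+\tau^2}{1+\tau^2+(e\cdot\xi)^2}\,de .
\]
Where $1+\tau^2\le\sigma^2|\xi|^2$, the last integral tends to $0$ with $\sigma$, uniformly in $(\tau,\xi)$. The sum over the remaining frequencies is at most $C_\sigma(\|\tilde u_n\|^2_{H^{-1}}+\|\partial_t\tilde u_n\|^2_{H^{-1}})$, which vanishes as $n\to+\infty$. Hence the left hand side tends to $0$.

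The same holds for $(m_n-m)^\ell$ and $\partial_s(m_n-m)^\ell$, since the corresponding multiplier satisfies
\[
\frac{1+(e\cdot\xi)^2}{1+\tau^2+(e\cdot\xi)^2}\le\frac{1+|\xi|^2}{1+\tau^2+|\xi|^2}.
\]
Take a subsequence that realizes the lower limit in the statement and along which these four $H^{-1}$ norms vanish for a.e.~$\ell$. For such an $\ell$ and for $\sigma>0$, M\"uller's theorem gives
\[
\int_{U_\ell}g(u^\ell,m^\ell)\le\liminf_n\int_{U_\ell}\Big(g(u_n^\ell,m_n^\ell)+\sigma|u_n^\ell|^2+\sigma|m_n^\ell|^2\Big).
\]
Integrate over $\mathcal L$, apply Fatou's Lemma and let $\sigma\to0$.
\end{proof}

\subsection{The Nonlocal Problem}

Let $a\in C^0([0,T];C^1(\T^d))$. For fixed $(t_o,x,w)$, call $X(t)$ the solution to $\dot X=a(t,X)\,w$ with $X(t_o)=x$. Its Jacobian with respect to $x$ is
\[
J(t)=\exp\int_{t_o}^tw\cdot\nabla_xa(t',X(t'))\,dt'.
\]
Define $S(t,t_o)$ by $\big(S(t,t_o)g\big)(X(t),w)=g(x,w)/J(t)$. This is a positive isometry of $L^1(\T^d\times\R^d)$, strongly continuous in $(t,t_o)$. By the method of characteristics, $f$ is a solution with speed $a$ if and only if
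\begin{equation}\label{eq:duhamel}
f(t)=e^{-(t-t_o)}S(t,t_o)f(t_o)+\int_{t_o}^te^{-(t-t')}S(t,t')\big(\rho(t')G\big)\,dt'
\end{equation}
for $t_o\le t$. For each nonnegative datum in $L^1$, Picard iterations give a unique solution in $C^0([0,T];L^1)$, which is nonnegative. Integrating~\eqref{eq:duhamel}, we see that the mass is conserved and that the second bound in~\eqref{eq:energy} holds.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:nonlocal}}]
We use the fixed point argument customary for nonlocal conservation laws, see for instance~\cite{KP}. To a continuous $c\ge0$ on $[0,T]\times\T^d$ associate the speed $a=\exp(\check\eta_\eps*\log v(c))\in[v_*,v^*]$, the corresponding solution $f$, and $\Gamma(c)=\eta_\eps*\rho$. With $j=\int wf\,dw$ we have
\begin{equation}\label{eq:ct}
\partial_t(\eta_\eps*\rho)=-\dv_x\big(\eta_\eps*(a\,j)\big).
\end{equation}
Hence $\Gamma(c)$ is bounded and Lipschitz continuous in $(t,x)$, uniformly in $c$. If $c_k\to c$ uniformly, then $a_k\to a$ in $C^0([0,T];C^1)$, so that $S_k(t,t')g\to S(t,t')g$ uniformly in $(t,t')$ for every $g\in L^1$. By~\eqref{eq:duhamel} and Gronwall's Lemma, $\Gamma$ is continuous. Schauder's Theorem provides a fixed point, that is, a solution to~\eqref{eq:nonlocal}.

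Let now $f$ be any solution and set $u=f/G$. The convex $C^1$ functions
\[
H_k(u)=\max_{|\alpha|\le k}\big((1+\alpha)u-e^\alpha\big)
\]
are Lipschitz continuous and increase to $u\log u$. Moreover, $T_k(u):=uH_k'(u)-H_k(u)$ is the projection of $u$ onto $[e^{-k},e^k]$. Along a.e.\ characteristic,
\[
\frac{d}{dt}\big(H_k(u)J\big)=\big(H_k'(u)(\rho-u)-T_k(u)\,w\cdot\nabla_xa\big)J .
\]
Integrate with respect to $G\,dx\,dw\,dt$. Since $\int(\rho-u)\,G\,dw=0$,
\[
\Big[\iint H_k(u)\,G\Big]_0^t+\int_0^t\!\iint\big(H_k'(u)-H_k'(\rho)\big)(u-\rho)\,G
=-\int_0^t\!\iint T_k(u)\,G\,w\cdot\nabla_xa .
\]
Let $k\to+\infty$, by monotone convergence on the left and dominated convergence on the right:
\[
\mathcal H(f(t))+\int_0^t\mathcal D(f)=\mathcal H(f_o)-\int_0^t\int_{\T^d}j\cdot\nabla_xa .
\]
On the other hand, \eqref{eq:ct} gives $\frac d{dt}\int\Phi(\eta_\eps*\rho)=\int a\,j\cdot\nabla_x\log a=\int j\cdot\nabla_xa$. Adding the two identities we obtain~\eqref{eq:energy}.
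\end{proof}

\subsection{An $L^2$ Estimate}

By~\eqref{eq:bounds} and de la Vall\'ee Poussin's criterion, the functions $f_n(t)$, for all $n$ and $t$, form a bounded, equi-integrable and tight subset of $L^1(\T^d\times\R^d)$. We show that discarding a small fraction of the trajectories upgrades this to an $L^2$ bound.

\begin{lemma}\label{lem:L2}
Under the assumptions of Theorem~\ref{thm:avg}, for every $\delta>0$ there are functions $h_n$ and $g_n$, bounded in $L^2(\Omega\times\R^d)$ and vanishing for $t$ near $0$ and $T$ and for $w$ outside a fixed ball, such that
\[
0\le h_n\le f_n,\qquad\|f_n-h_n\|_{L^1}\le\delta,\qquad\partial_th_n+\dv_x(a_n\,w\,h_n)=g_n .
\]
\end{lemma}

\begin{proof}
Fix $0\le t_o<t_1\le T$ and consider the characteristics of $a_n$ leaving $x$ at time $t_o$. If $w=re$ with $r>0$ and $|e|=1$, then $X(t)=x+\sigma(t)e$, where $\dot\sigma=r\,a_n(t,x+\sigma e)$ and $\sigma(t_o)=0$. Differentiating with respect to $r$,
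\[
\partial_r\sigma(t_1)=J(t_1)\int_{t_o}^{t_1}\frac{a_n(t,X(t))}{J(t)}\,dt\ \ge\ v_*\,E(x,w),
\qquad
E(x,w):=J(t_1)\int_{t_o}^{t_1}\frac{dt}{J(t)} .
\]
Since $0\le\sigma(t_1)\le v^*rT$, we get $\int_0^RE(x,re)\,dr\le RT\,v^*/v_*$. Therefore
\begin{equation}\label{eq:E}
\int_{\T^d}\int_{B_R}E\,dw\,dx\le C_R\qquad\text{uniformly in }n .
\end{equation}
For $K>0$ introduce the set
\[
A=\big\{(x,w)\in\T^d\times B_R\colon f_n(t_o,x,w)\le K,\ E(x,w)\le K,\ J(t_1)\ge1/K\big\}.
\]
On $A$ we have $\int_{t_o}^{t_1}dt/J\le K^2$, so that
\begin{equation}\label{eq:L2}
\int_{t_o}^{t_1}\!\iint\big|S(t,t_o)(\mathbf 1_Af_n(t_o))\big|^2dt
=\iint_Af_n(t_o)^2\int_{t_o}^{t_1}\frac{dt}{J(t)}\le K^4|B_R| .
\end{equation}

We claim that, given $\delta'>0$, one can choose $R$ and then $K$, independent of $n$, so that the mass of $f_n(t_o)$ outside $A$ is at most $\delta'$. The mass in $\{|w|\ge R\}$ is small by tightness. Within $\T^d\times B_R$, the sets $\{f_n(t_o)>K\}$ and $\{E>K\}$ have measure at most $C_R/K$, by the mass bound and~\eqref{eq:E}. Hence they carry little mass, by equi-integrability. The set $\{J(t_1)<1/K\}$ is carried at time $t_1$ onto a set $A'$ of measure at most $|B_R|/K$. By~\eqref{eq:duhamel}, its mass is at most $e^T\iint_{A'}f_n(t_1)$, which is again small. This proves the claim.

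Now divide $[0,T]$ by points $t_i=i\Delta$. Choose $\chi_i\in C_c^\infty((t_i,t_{i+2});[0,1])$ with $\sum_i\chi_i\le1$, and with equality on $[\Delta,T-\Delta]$. Call $A_i$ the set $A$ relative to $[t_i,t_{i+2}]$, and define
\[
h_n(t)=\sum_i\chi_i(t)\,e^{-(t-t_i)}\,S(t,t_i)\big(\mathbf 1_{A_i}f_n(t_i)\big).
\]
Then $h_n$ solves the transport equation, with a source $g_n$ obtained by replacing $\chi_i$ with $\chi_i'-\chi_i$ in this formula. Both are bounded in $L^2$ by~\eqref{eq:L2}, and $0\le h_n\le f_n$ by~\eqref{eq:duhamel}. Comparing the masses, $\|f_n-h_n\|_{L^1}\le C(\Delta+\delta')$. It remains to choose $\Delta$ and $\delta'$ small.
\end{proof}

\subsection{The Problem on a Line}

In this paragraph $U\subset\R^2$ is a bounded open rectangle, $z=(t,s)\in U$, and $\langle\cdot,\cdot\rangle$ is the scalar product in $L^2(\R)$ or in $L^2(\R^2)$.

\begin{lemma}\label{lem:line}
Let $a_n\colon U\to[v_*,v^*]$ be measurable. Let $\varphi_n\ge0$ and $g_n$ be bounded in $L^2(U\times\R)$ and satisfy
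\begin{equation}\label{eq:1D}
\partial_t\varphi_n+r\,\partial_s(a_n\varphi_n)=g_n .
\end{equation}
Assume that $\varphi_n\wto\varphi$ and that, for a.e.\ $z$, the function $\varphi(z,\cdot)$ is either positive a.e.\ in $\R$ or zero a.e.\ in $\R$. If $\theta_n\wto0$ in $W^{1,4}(U)$, then $\varphi_n\,\partial_t\theta_n\wto0$ in $L^{4/3}(U;L^2(\R))$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $a_n\varphi_n\wto q$ in $L^2(U\times\R)$, that $|\nabla\theta_n|^2\wto\Theta$ in $L^2(U)$, and that
\[
\varphi_n\partial_t\theta_n\wto A,\qquad a_n\varphi_n\partial_s\theta_n\wto B
\qquad\text{in }L^{4/3}(U;L^2(\R)).
\]
The sequence $a_n(z)\varphi_n(z,r)\varphi_n(z,r')$ is bounded in $L^1(U;L^2(\R^2))$. We may assume that it converges weakly$^*$ to a measure on $U$ with values in $L^2(\R^2)$. Call $K_z\in L^2(\R^2)$ the density of its absolutely continuous part. For a.e.\ $z$, the kernel $K_z$ is nonnegative and positive semidefinite. We have to prove that $A=0$.

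\step{Claim~1: For a.e.\ $z$ and a.e.\ $(r,r')$,}
\begin{equation}\label{eq:kernel}
(r'-r)\,K_z(r,r')=r'\,\varphi(z,r)\,q(z,r')-r\,q(z,r)\,\varphi(z,r').
\end{equation}
For $\psi\in C_c(\R)$, the field $\big(\langle\varphi_n,\psi\rangle,\,a_n\langle\varphi_n,r\psi\rangle\big)$ and its divergence are bounded in $L^2(U)$, by~\eqref{eq:1D}. The determinant of the two fields associated with $\psi$ and $\tilde\psi$ is
\[
\int_{\R^2}\psi(r)\,\tilde\psi(r')\,(r'-r)\,a_n(z)\,\varphi_n(z,r)\,\varphi_n(z,r')\,dr\,dr' .
\]
By the div--curl lemma, it converges in distributions to the determinant of the weak limits. Letting $\psi$ and $\tilde\psi$ vary in a countable dense family, we obtain~\eqref{eq:kernel}.

\step{Claim~2: For a.e.\ $z$, the kernel $K_z$ is a multiple of $\varphi(z,r)\varphi(z,r')$.}
If $\varphi(z,\cdot)=0$, then $K_z=0$ by~\eqref{eq:kernel}. Otherwise, set $b(r)=r\,q(z,r)/\varphi(z,r)$, so that $|b(r)|\le v^*|r|$ and
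\[
K_z(r,r')=\varphi(z,r)\,\varphi(z,r')\,L_b(r,r').
\]
Since $K_z\ge0$, the function $b$ coincides a.e.\ with a nondecreasing one. Let $g$ be bounded and compactly supported. Test the positive semidefinite kernel $K_z$ with $g\,\mathbf 1_{\{\varphi>\sigma\}}/\varphi$ and let $\sigma\to0$. As $L_b\in L^1_{loc}$, we get $\langle L_b,g\otimes g\rangle\ge0$. By Lemma~\ref{lem:loewner}, $b$ is affine and $L_b$ is constant.

\step{Claim~3: $A=0$.}
For $\psi\in L^2(\R)$ and $\zeta\in C_c(U;[0,+\infty))$, the Cauchy--Schwarz inequality gives
\[
\Big|\int_U\zeta\,\langle\varphi_n,\psi\rangle\,\partial_t\theta_n\Big|^2
+\Big|\int_U\zeta\,a_n\langle\varphi_n,\psi\rangle\,\partial_s\theta_n\Big|^2
\le C\int_U\zeta\,|\nabla\theta_n|^2\int_U\zeta\,a_n\langle\varphi_n,\psi\rangle^2 .
\]
Let $n\to+\infty$ and then let $\zeta$ concentrate at a point. By the separability of $L^2(\R)$, for a.e.\ $z$ and all $\psi$,
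\[
\langle A(z,\cdot),\psi\rangle^2+\langle B(z,\cdot),\psi\rangle^2\le C\,\Theta(z)\,\langle K_z,\psi\otimes\psi\rangle .
\]
By Claim~2, the right hand side vanishes when $\psi$ is orthogonal to $\varphi(z,\cdot)$. Hence $A=\alpha(z)\varphi$ and $B=\gamma(z)\varphi$ for suitable $\alpha$ and $\gamma$.

Finally, test~\eqref{eq:1D} with $\zeta(z)\psi(r)\theta_n(z)$, where $\zeta$ and $\psi$ are smooth and compactly supported. Since $\theta_n\to0$ in $L^4(U)$, we get $A+rB=0$. Thus $\alpha(z)+r\gamma(z)=0$ for a.e.\ $r$ whenever $\varphi(z,\cdot)>0$, and $A=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:avg}}\label{sub:avg}

Apply Lemma~\ref{lem:L2} with $\delta=4^{-k}$, $k\ge1$. We obtain functions $h_n^k$ and sources $g_n^k$, with $L^2$ norms bounded by constants $C_k\ge1$. Set
\[
\bar h_n=\sum_k\frac{h_n^k}{2^kC_k},\qquad\bar g_n=\sum_k\frac{g_n^k}{2^kC_k}.
\]
These sequences are bounded in $L^2$ and solve the same transport equation. Fix one value of $k$ and write $h_n$, $g_n$ for $h_n^k$, $g_n^k$. They vanish for $w$ outside a ball $B_R$.

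\step{Step~1. For $\psi\in L^\infty(\R^d)$, the sequence $\partial_t\int\psi h_n\,dw$ is relatively compact in $W^{-1,4/3}(\Omega)$.}
By reflexivity, it suffices to prove that along any subsequence, and for any $\theta_n\wto0$ in $W^{1,4}(\Omega)$,
\begin{equation}\label{eq:claim}
\int_\Omega\int\psi\,h_n\,\partial_t\theta_n\,dw=c_d\int_{\mathcal L}\Lambda_n(\ell)\,d\ell\ \longrightarrow\ 0,
\qquad
\Lambda_n(\ell):=\int_{U_\ell}\int_\R\psi(re)\,h_n^\ell\,\partial_t\theta_n^\ell\,|r|^{d-1}dr .
\end{equation}
We may assume that $\theta_n^\ell\to0$ in $L^4(U_\ell)$ for a.e.\ $\ell$. Consider the nonnegative functions
\begin{gather*}
\rho_n\log\rho_n-\rho_n+1+|\theta_n|^4+|\nabla_{t,x}\theta_n|^4,\\
f_n\log\frac{f_n}G-f_n+G+D(f_n,\rho_nG)+\sum_i2^i(f_n-h_n^i)+h_n^2+g_n^2+\bar h_n^2+\bar g_n^2 .
\end{gather*}
They are bounded in $L^1(\Omega)$ and in $L^1(\Omega\times\R^d)$, respectively; for $\rho_n\log\rho_n$ this follows from Jensen's inequality. Call $\mathcal B_n(\ell)$ the sum of their integrals over the line $\ell$, as in~\eqref{eq:lines}. Then $\mathcal B_n$ is bounded in $L^1(\mathcal L)$.

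Fix $\ell$ outside a null set, so that the transport equations hold on $\ell$, and the density $G(re)|r|^{d-1}$ is integrable and a.e.\ positive. Consider a subsequence along which $\mathcal B_n(\ell)\le K$. After a further extraction, $\rho_n^\ell\wto\tilde\rho$ in $L^1(U_\ell)$, while $f_n^\ell\wto\tilde f$ and $(h_n^i)^\ell\wto\tilde h^i$, for all $i$, in $L^1(|r|^{d-1}dr\,dz)$. By lower semicontinuity, $D(\tilde f,\tilde\rho\,G^\ell)$ is finite a.e. Hence, up to null sets,
\[
\tilde f(z,r)>0\iff\tilde\rho(z)>0 .
\]
Moreover, $0\le\tilde h^i\le\tilde f$ and $\|\tilde f-\tilde h^i\|_{L^1}\le K2^{-i}$. Therefore the weak limit of $\bar h_n^\ell$ is positive exactly where $\tilde f$ is, and the same holds for $(\bar h_n+h_n)^\ell$.

Lemma~\ref{lem:line} thus applies both to $|r|^{(d-1)/2}\,\bar h_n^\ell$ and to $|r|^{(d-1)/2}(\bar h_n+h_n)^\ell$. Subtracting, we get $\Lambda_n(\ell)\to0$ along the subsequence. We have proved that $\Lambda_n\mathbf 1_{\{\mathcal B_n\le K\}}\to0$ a.e.\ in $\mathcal L$, for every $K$. By H\"older's inequality, $\Lambda_n$ is bounded in $L^{4/3}(\mathcal L)$, and the set $\{\mathcal B_n>K\}$ has measure at most $C/K$. Hence $\Lambda_n\to0$ in $L^1(\mathcal L)$, proving~\eqref{eq:claim}.

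\step{Step~2. Compactness in $H^{-1}$.}
By Step~1 and the equation for $h_n$, both sequences
\begin{equation}\label{eq:two}
\partial_t\int\psi\,h_n\,dw
\qquad\text{and}\qquad
\dv_x\int\psi\,w\,a_nh_n\,dw
\end{equation}
are relatively compact in $W^{-1,4/3}(\Omega)$. Set $u_n(t,x)=\|h_n(t,x,\cdot)\|^2_{L^2}$, which is bounded in $L^1(\Omega)$. There are a subsequence and $K_n\to+\infty$ such that $\min\{u_n,K_n\}$ is equi-integrable, see~\cite[Lemma~2.3]{FMP}. From now on, replace $h_n$ with $h_n\mathbf 1_{\{u_n\le K_n\}}$. The change tends to $0$ in $L^{4/3}(\Omega;L^2(B_R))$, so that the compactness of~\eqref{eq:two} is preserved. Moreover, the integrals in~\eqref{eq:two} now have equi-integrable squares.

The operators $\nabla_{t,x}(1-\Delta_{t,x})^{-1/2}$ are bounded on $L^2(\Omega)$ and on $L^4(\Omega)$, hence they preserve the equi-integrability of squares. Applying $(1-\Delta_{t,x})^{-1/2}$ to~\eqref{eq:two}, we obtain sequences that have equi-integrable squares and are relatively compact in $L^{4/3}$. By Vitali's Theorem they are relatively compact in $L^2$. Thus, the sequences~\eqref{eq:two} are relatively compact in $H^{-1}(\Omega)$.

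\step{Step~3. Proof of~\ref{A1}.}
Extract a subsequence such that $h_n$ and $a_nh_n$ converge weakly in $L^2$, and call $m_n$ the difference between $a_nh_n$ and its limit. Let $\hat m_n(\tau,\xi,w)$ be its Fourier coefficients. By Step~2, for every bounded $\tilde\psi$,
\begin{equation}\label{eq:fourier}
\sum_{\tau,\xi}\frac1{1+\tau^2+|\xi|^2}\Big|\int\tilde\psi\,(w\cdot\xi)\,\hat m_n\,dw\Big|^2\longrightarrow0 .
\end{equation}
Fix $\psi$ and $\sigma>0$. For each $e\in S^{d-1}$, the functions $(w\cdot e)\tilde\psi$ with $\tilde\psi$ bounded are dense in $L^2(B_R)$. By the compactness of the sphere, there are finitely many bounded $\psi_i$ such that, for every $e$, one of them satisfies $\|\psi-(w\cdot e)\psi_i\|_{L^2(B_R)}\le\sigma$. Taking $e=\xi/|\xi|$,
\[
|\xi|\,\Big|\int\psi\,\hat m_n\,dw\Big|\le\sum_i\Big|\int\psi_i\,(w\cdot\xi)\,\hat m_n\,dw\Big|+\sigma\,|\xi|\,\|\hat m_n(\tau,\xi,\cdot)\|_{L^2}.
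\]
By~\eqref{eq:fourier} and the arbitrariness of $\sigma$, we get $\nabla_x\int\psi\,m_n\,dw\to0$ in $H^{-1}(\Omega)$. A diagonal extraction in $k$ completes the proof of~\ref{A1}.

\step{Step~4. Proof of~\ref{A2}.}
We may assume that $f_n\wto f$ and $a_nf_n\wto q$ in $L^1$, with $v_*f\le q\le v^*f$. Call $h^k$ and $q^k$ the weak limits of $h_n$ and $a_nh_n$ for the $k$-th approximation. The product
\[
a_n\int\psi\,h_n\,dw\int h_n\,dw
\]
can be read in two ways as a static sequence times a homogeneous one. By Lemma~\ref{lem:sep},
\[
\int\psi\,h^k\,dw\int q^k\,dw=\int\psi\,q^k\,dw\int h^k\,dw\qquad\text{a.e.\ in }\Omega .
\]
As $k\to+\infty$, we have $h^k\to f$ and $q^k\to q$ in $L^1$. Since $\psi$ is arbitrary, $f\int q\,dw=\rho\,q$. Hence $q=\beta f$, with $\beta=\rho^{-1}\int q\,dw$ where $\rho>0$ and $\beta=v^*$ elsewhere. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

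We write $\eta_n$ for $\eta_{\eps_n}$, assume $\eps_n\le1$, and set
\[
c_n=\eta_n*\rho_n,\qquad P_n=a_n\rho_n .
\]

\step{Step~1. Proof of~\ref{S1} and~\ref{S3}.}
Since $|\Phi(\rho)|\le C\rho$, estimate~\eqref{eq:energy} implies~\eqref{eq:bounds}, and Theorem~\ref{thm:avg} applies. The functions $f_n(t)$ lie in a weakly compact subset of $L^1$. By the equation, they are equicontinuous in $t$ when tested against smooth compactly supported functions. Hence, along a subsequence, $f_n(t)\wto f(t)$ for all $t$, and $f$ is weakly continuous. Then~\ref{A2} gives~\ref{S1}.

By~\textbf{(v)}, $\Phi$ is concave, so that $\int\Phi(c_n)\ge\int\Phi(\rho_n)$ and
\[
\mathcal F_{\eps_n}(f_n)\ge\iint f_n\log\frac{f_n}{\rho_nG}+\int_{\T^d}W(\rho_n).
\]
The right hand side and $\mathcal D$ are convex and weakly lower semicontinuous, and~\ref{S3} follows from~\eqref{eq:energy}.

For later use, let $h_n$ be as in~\ref{A1} and set $\rho_n^\delta=\int h_n\,dw$, $P_n^\delta=a_n\rho_n^\delta$. The first sequence is static and the second is homogeneous. For $\delta=4^{-k}$ we may assume that they converge weakly to $\rho^\delta$ and $P^\delta$. As $\delta\to0$, $\rho^\delta\to\rho$ and $P^\delta\to\beta\rho$ in $L^1(\Omega)$.

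\step{Step~2. The sensed density is determined by the speed and by a slowly varying factor.}
Let $\omega_\sigma$ be a standard mollifier of radius $\sigma$ in the variables $(t,x)$. We claim that there are $\lambda_n\to+\infty$ such that $N_n:=\omega_{\eps_n/\lambda_n}*P_n$ satisfies
\begin{equation}\label{eq:slow}
\eps_n\|\nabla_xN_n\|_{L^1(\Omega)}\to0
\qquad\text{and}\qquad
c_n-N_nY_n\to0\ \text{ in }L^1(\Omega),
\qquad\text{where }Y_n:=\eta_n*\frac1{a_n}.
\end{equation}

Fix $\lambda\ge1$. The operators $u\mapsto\eps_n\,\omega_{\eps_n/\lambda}*u$ are uniformly bounded from $H^{-1}$ to $L^2$ and tend to $0$ pointwise, hence uniformly on compact sets. Thus $\eps_n\nabla_x\omega_{\eps_n/\lambda}*P_n^\delta\to0$ in $L^2$. Moreover,
\[
\eps_n\big\|\nabla_x\omega_{\eps_n/\lambda}*(P_n-P_n^\delta)\big\|_{L^1}\le C\lambda\,\|P_n-P_n^\delta\|_{L^1}.
\]
Letting $n\to+\infty$ and then $\delta\to0$, we get $\eps_n\|\nabla_x\omega_{\eps_n/\lambda}*P_n\|_{L^1}\to0$ for every $\lambda$. The first limit in~\eqref{eq:slow} follows if $\lambda_n$ diverges slowly enough.

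By~\eqref{eq:ct} and~\eqref{eq:energy}, the total variation of $c_n$ on the torus $\Omega$ is at most $C/\eps_n$. Hence, translations of length at most $\eps_n/\lambda_n$ change $c_n$ by $O(1/\lambda_n)$ in $L^1$. Since $\log v$ is bounded and uniformly continuous, the same translations change $\log v(c_n)$, $\log a_n$ and $1/a_n$ by $o(1)$ in $L^1$. Recall that $\rho_n=P_n/a_n$, with $P_n$ equi-integrable and $1/a_n$ bounded. We deduce that
\[
\omega_{\eps_n/\lambda_n}*\rho_n-\frac{N_n}{a_n}\to0
\qquad\text{and}\qquad
\omega_{\eps_n/\lambda_n}*c_n-c_n\to0\qquad\text{in }L^1(\Omega).
\]
Convolving the first relation with $\eta_n$, we get $c_n-\eta_n*(N_n/a_n)\to0$. Finally,
\[
\|\eta_n*(N_n/a_n)-N_nY_n\|_{L^1}\le C\eps_n\|\nabla_xN_n\|_{L^1}\to0,
\]
which completes the proof of~\eqref{eq:slow}. Note that $c_n$ and $N_n$ are equi-integrable, with $c_n\wto\rho$ and $N_n\wto\beta\rho$.

\step{Step~3. The pairs $(c_n,N_n)$ avoid two families of quadrants.}
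Fix $\rho_o>0$ and define
\[
g_-(c,N)=(c-\rho_o)_+\,\big(p_-(\rho_o)-N\big)_+,\qquad
g_+(c,N)=(\rho_o-c)_+\,\big(N-p_+(\rho_o)\big)_+ .
\]
We claim that
\begin{equation}\label{eq:quadrants}
g_\pm(c_n,N_n)\to0\qquad\text{in }L^1(\Omega).
\end{equation}
With $\kappa_n=\eta_n*\check\eta_n$, Jensen's inequality and the definition of $a_n$ give
\begin{equation}\label{eq:jensen}
\exp\Big(\kappa_n*\log\frac1{v(c_n)}\Big)\le Y_n\le\kappa_n*\frac1{v(c_n)}.
\end{equation}
Set $c_o=p_+(\rho_o)/(2v^*)$, so that $0<c_o<\rho_o$. For $c,N\ge0$, introduce the Lipschitz functions
\begin{align*}
\vartheta_-(N)&=\big(p_-(\rho_o)-N\big)_+, & \Psi_-(c)&=(c-\rho_o)_+,\\
\vartheta_+(N)&=\min\big\{1,\big(N-p_+(\rho_o)\big)_+\big\}, & \Psi_+(c)&=\Big(\log\frac{\rho_o}{\max\{c,c_o\}}\Big)_+ .
\end{align*}
The function $\Psi_-$ is convex and nondecreasing. On $[c_o,+\infty)$, the function $\Psi_+$ is a convex and nonincreasing function of $\log c$, and $N/v^*>c_o$ whenever $\vartheta_+(N)>0$. By~\eqref{eq:jensen} and Jensen's inequality, for either sign and at each time,
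\[
\vartheta(N_n(x))\,\Psi\big(N_n(x)Y_n(x)\big)
\le\int\kappa_n(y)\,\vartheta(N_n(x))\,\Psi\Big(\frac{N_n(x)}{v(c_n(x-y))}\Big)\,dy .
\]
The map $(c,N)\mapsto\vartheta(N)\Psi(N/v(c))$ is Lipschitz continuous in $N$, uniformly in $c$. By~\eqref{eq:slow}, up to errors that vanish in $L^1(\Omega)$, we may replace $N_n(x)$ with $N_n(x-y)$ on the right and $N_nY_n$ with $c_n$ on the left. Integrating over $\Omega$,
\begin{equation}\label{eq:Xi}
\limsup_n\int_\Omega\Xi_\pm(c_n,N_n)\le0,
\qquad
\Xi_\pm(c,N):=\vartheta_\pm(N)\Big(\Psi_\pm(c)-\Psi_\pm\Big(\frac N{v(c)}\Big)\Big).
\end{equation}

We now determine the sign of $\Xi_\pm$, using that $v$ is nonincreasing. Let $N<p_-(\rho_o)$.
\begin{itemize}
\item If $c\le\rho_o$, then $N/v(c)\le N/v(\rho_o)<\rho_o$, and $\Xi_-=0$.
\item If $c>\rho_o$, then $N<p(c)$, that is $N/v(c)<c$, and $\Xi_->0$.
\end{itemize}
Let instead $N>p_+(\rho_o)$.
\begin{itemize}
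\item If $c\ge\rho_o$, then $N/v(c)\ge N/v(\rho_o)>\rho_o$, and $\Xi_+=0$.
\item If $c<\rho_o$, then $N>p(c)$, so that $N/v(c)>\max\{c,c_o\}$, and $\Xi_+>0$.
\end{itemize}
Thus, $\Xi_\pm$ is continuous, nonnegative, and positive exactly where $g_\pm$ is. Since $(c_n,N_n)$ is bounded in $L^1$, \eqref{eq:Xi} implies that $g_\pm(c_n,N_n)\to0$ in measure. As $g_\pm(c_n,N_n)\le C(c_n+N_n)$ is equi-integrable, \eqref{eq:quadrants} follows.

\step{Step~4. Proof of~\ref{S2}.}
Set $c_n^\delta=\eta_n*\rho_n^\delta$ and $N_n^\delta=\omega_{\eps_n/\lambda_n}*P_n^\delta$. The first sequence is static and converges weakly to $\rho^\delta$. The second is homogeneous and converges weakly to $P^\delta$. Since $0\le c_n^\delta\le c_n$ and $0\le N_n^\delta\le N_n$,
\begin{align*}
g_-(c_n^\delta,N_n^\delta)&\le g_-(c_n,N_n)+c_n\min\{p_-(\rho_o),\,N_n-N_n^\delta\},\\
g_+(c_n^\delta,N_n^\delta)&\le g_+(c_n,N_n)+N_n\min\{\rho_o,\,c_n-c_n^\delta\}.
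\end{align*}
By equi-integrability, the integrals of the last terms vanish as $n\to+\infty$ and then $\delta\to0$. The functions $g_\pm$ are nonnegative, separately convex on $\R^2$ and of quadratic growth. By Lemma~\ref{lem:sep} and~\eqref{eq:quadrants},
\[
\lim_{\delta\to0}\int_\Omega g_\pm(\rho^\delta,P^\delta)=0 .
\]
By Fatou's Lemma, $g_\pm(\rho,\beta\rho)=0$ a.e. Hence, at a.e.\ point of $\Omega$ and for all rational $\rho_o>0$,
\[
\rho>\rho_o\ \Longrightarrow\ \beta\rho\ge p_-(\rho_o),
\qquad
\rho<\rho_o\ \Longrightarrow\ \beta\rho\le p_+(\rho_o).
\]
Letting $\rho_o\to\rho$, we obtain~\ref{S2}.

\step{Step~5. Proof of~\ref{S4}.}
If $p$ is nondecreasing, then $p_-=p_+=p$. By~\ref{S2}, $\beta f=v(\rho)f$, so that $f$ solves~\eqref{eq:local}.

Assume that $p$ is strictly increasing. Along a subsequence, $c_n$ generates a Young measure $\nu$, whose averages we denote by $\langle\cdot\rangle$, and $1/a_n$ converges weakly$^*$ to some $\alpha$. By~\eqref{eq:quadrants}, the Young measure of $(c_n,N_n)$ is concentrated on the graph $N=p(c)$. Hence $\beta\rho=\langle p\rangle$. Moreover, $1/a_n\le\check\eta_n*(1/v(c_n))$ gives $\alpha\le\langle1/v\rangle$.

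For every real $\gamma$ we have $2\gamma\rho_n^\delta\le\gamma^2\rho_n^\delta P_n^\delta+1/a_n$. By Lemma~\ref{lem:sep}, $2\gamma\rho^\delta\le\gamma^2\rho^\delta P^\delta+\alpha$, so that $\rho^\delta\le\alpha P^\delta$. Letting $\delta\to0$, we get $\rho\le\langle1/v\rangle\langle p\rangle$. Since $\langle p/v\rangle=\rho$, this means that
\[
\int\!\!\int\big(p(c)-p(c')\big)\Big(\frac1{v(c)}-\frac1{v(c')}\Big)\,d\nu(c)\,d\nu(c')\le0 .
\]
The integrand is nonnegative and $p$ is injective. Therefore $v$ is constant on the support of $\nu$ and, being monotone, on its convex hull, which contains $\rho$. It follows that $v(c_n)\to v(\rho)$ and $a_n\to v(\rho)$ in $L^1(\Omega)$. In particular $P^\delta=v(\rho)\rho^\delta$, and Lemma~\ref{lem:sep} yields
\[
\int_\Omega a_n(\rho_n^\delta-\rho^\delta)^2
=\int_\Omega\Big(\rho_n^\delta P_n^\delta-2\rho^\delta P_n^\delta+a_n(\rho^\delta)^2\Big)\longrightarrow0 .
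\]
Thus $\rho_n^\delta\to\rho^\delta$ in $L^2(\Omega)$. Since $\delta$ is arbitrarily small, $\rho_n\to\rho$ in $L^1(\Omega)$. \qed

\end{document}
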